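# Vortices Normal to the Surface of a Three-Dimensional Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze localized modes near the surface of a weakly coupled nonlinear Schrödinger lattice, at every depth and in every dimension $d\ge2$. The four-site vortex normal to the surface has been reported not to exist. We prove that it does exist, and that no boundary of any shape can remove it. In the first two layers below a flat surface it breaks the mirror symmetry and forms exactly two unstable branches. From the third layer on it is unique, symmetric and spectrally stable. A normal vortex cross is stable even in contact with the surface. We also prove that the surface stabilizes the three-site horseshoe, and we find the decisive eigenvalue at every depth. In the second layer the horseshoe is stable for $d=2$ and unstable for $d\ge3$.

## I. Introduction

The boundary of a nonlinear lattice can change both the set of localized modes and their stability. Discrete surface solitons were predicted and then observed in waveguide arrays [1,2]. Vortices have been computed at interfaces between optical lattices [3] and at the edges of triangular lattices [4].

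For the discrete nonlinear Schrödinger (DNLS) equation, Susanto *et al.* [5] in two dimensions and Hoq *et al.* [6] in three reported two main effects. First, a three-site "horseshoe" that is unstable in the bulk becomes stable at the surface. Second, the four-site vortex cannot be continued from zero coupling when it stands normal to the surface. In Ref. [5] this vortex was found only at least two sites away from the edge. The evidence was numerical, supplemented in Ref. [6] by a qualitative mirror-image argument.

In the bulk, such questions are treated by Lyapunov–Schmidt reduction from the anti-continuum (AC) limit [7–10], and by normal forms in degenerate cases [11]. Hoq *et al.* left open the adaptation of this reduction to a surface. We carry out that adaptation here. It confirms the first effect and shows that the second does not occur: for small coupling, the normal vortex always exists. What the surface forbids, in exactly the first two layers, is a *mirror-symmetric* vortex on the unit square.

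Let $\Gamma\subset\mathbb Z^d$, and let $(A\psi)_n$ be the sum of $\psi$ over the neighbors of $n$ in $\Gamma$. We consider
$$i\dot\psi=\psi-\varepsilon A\psi-|\psi|^2\psi .\tag{1}$$
The focusing model of Refs. [5,6], with coupling $C$ and frequency $\Lambda$, takes this form in the rotating frame after rescaling, with $\varepsilon=C/(\Lambda+2dC)$. Stationary states $u\in\ell^2(\Gamma)$ satisfy
$$Lu=0,\qquad L=1-|u|^2-\varepsilon A.\tag{2}$$
We identify states that differ by a constant phase.

We keep the finite set $S$ of excited sites fixed, with its lowest layer at $n_d=0$, and move the surface. *Depth* $m$ means $\Gamma=\{n_d>-m\}$, so $m=1$ is contact with the surface and $m=\infty$ is the bulk. Sites in the plane normal to the surface are written $(n_1,n_d)$. All theorems hold for $0<\varepsilon<\varepsilon_0$, where $\varepsilon_0$ depends only on $d$. Stability always means spectral stability.

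Section II develops the reduction. Section III treats the existence of vortices, and then crosses and horseshoes. Section IV finds the spectra of the four-site vortices, and Section V concludes.

## II. The theoretical background

We use the reduction of Ref. [8] in its effective-action form (cf. Ref. [12]). Solutions of Eq. (2) are the critical points of
$$F(u)=\sum_n\left(|u_n|^2-\tfrac12|u_n|^4\right)-\varepsilon\langle u,Au\rangle .$$
At $\varepsilon=0$ take the seed $e$, with $e_j=e^{i\theta_j}$ on $S$ and zero elsewhere. Fix $\theta$, and make $F$ stationary with respect to the moduli on $S$ and the field off $S$. The implicit function theorem gives a unique nearby $U(\theta,\varepsilon)$. States *seeded on $S$*, meaning those within a small fixed $\ell^2$ distance of a seed, correspond exactly to the critical points of $W(\theta)=F(U)$.

Since $\|A\|\le2d$, both $U$ and $W$ are analytic and bounded on a complex neighborhood independent of $\Gamma$. Remainder estimates may therefore be differentiated in $\theta$.

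Let $c_j=\sum_{k\in S,\,k\sim j}\cos(\theta_j-\theta_k)$. Let $h$ and $A_o$ be the restrictions of $Ae$ and $A$ to $\Gamma\setminus S$. Then $|U_j|^2=1-\varepsilon c_j+O(\varepsilon^2)$ on $S$. Off $S$ we have $U=\varepsilon h+O(\varepsilon^2)$, and the part of $U$ at distance at least $k$ from $S$ is $O(\varepsilon^k)$. Substitution gives
$$W=\tfrac12|S|-\varepsilon\sum_j c_j+\varepsilon^2\Big(\tfrac12\sum_j c_j^2-\|h\|^2\Big)+O(\varepsilon^3).\tag{3}$$

**Lemma 1 (surface term).** *Let $S_0$ be the lowest layer of $S$, and let $c_j^0$ be the part of $c_j$ that comes from neighbors in $S_0$. At depth $m$,*
$$W_m-W_\infty=|S_0|\varepsilon^{2m}+\varepsilon^{2m+1}\sum_{j\in S_0}\big[(2m-1)c_j^0-c_j\big]+O(\varepsilon^{2m+2}).\tag{4}$$
*For $m\ge5$ the difference is $O(\varepsilon^{10})$ uniformly in $m$.*

*Proof.* In $\mathbb Z^d$, give the bonds between layers $1-m$ and $-m$ a weight $s\in[0,1]$. This interpolates between $W_m$ and $W_\infty$. By stationarity, $\partial_sW=-2\varepsilon\sum\operatorname{Re}\bar U_nU_{n'}$, summed over these bonds. Bonds not directly below $S_0$ contribute $O(\varepsilon^{2m+2})$.

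Let $U_{j,k}$ be the field $k$ layers below $j\in S_0$. Put $s_k=1$ for $k<m$ and $s_m=s$. With $l$ running over the neighbors of $j$ in $S_0$, Eq. (2) gives
$$U_{j,k}=\varepsilon s_kU_{j,k-1}+\varepsilon\sum_lU_{l,k}+O(\varepsilon^{k+2}),\qquad 1\le k\le m .$$
By induction, $U_{j,k}=s_k\varepsilon^k(U_j+k\varepsilon\sum_lU_l)+O(\varepsilon^{k+2})$. Hence
$$\partial_sW=-2s\varepsilon^{2m}\sum_{j\in S_0}\big[|U_j|^2+(2m-1)\varepsilon c_j^0\big]+O(\varepsilon^{2m+2}),$$
and integration gives Eq. (4). The uniform bound follows from the Schwarz lemma. ∎

For stability, put $\psi=u+ae^{\lambda t}+\bar be^{\bar\lambda t}$ with $\lambda=i\omega$. The linearized equations are generated by the form
$$Q_\omega=\langle a,(L+\omega)a\rangle+\langle b,(L-\omega)b\rangle-\|\bar ua+ub\|^2 .\tag{5}$$
We compute with real $\omega$ and continue analytically. For $u=U(\theta)$, write $a_j=u_j(p_j+q_j)$ and $b_j=\bar u_j(p_j-q_j)$ on $S$. For $|\omega|\le\frac12$, the block belonging to $p$ and to the sites off $S$ is invertible. Eliminating it leaves an analytic $|S|\times|S|$ matrix $M(\omega)$ acting on $q$.

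Define $\Xi_{jk}=\sin(\theta_k-\theta_j)$ for neighbors in $S$, and $\Xi_{jk}=0$ otherwise. Let $N=\|U\|^2$. Stationarity gives $W=\frac12\sum|U_n|^4$ and $\partial_\varepsilon W=-\langle U,AU\rangle$, so $N=2W-\varepsilon\partial_\varepsilon W$.

**Lemma 2.** *(a) For every $\theta$, the matrix $M(\omega)=M(-\omega)^T$ is Hermitian for real $\omega$, $M(0)=\nabla^2W+O(\varepsilon^2)$, and*
$$M(\omega)=M(0)-2i\varepsilon\omega\Xi+\omega^2+O(\varepsilon^2|\omega|+\varepsilon|\omega|^2).\tag{6}$$
*The surface changes $M$ by $O(\varepsilon^{2m})$, and by $O(\varepsilon^{10})$ uniformly for $m\ge5$.*

*(b) At a critical point, $M(0)=\nabla^2W$. The spectrum consists of a purely imaginary part near $\lambda=\pm i$, a double zero, and the $2|S|-2$ zeros of $\det\widetilde M$. Here $\widetilde M$ acts on the orthogonal complement of $\mathbf 1=(1,\dots,1)$, its diagonal entries in a real basis are even in $\omega$, and*
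$$\widetilde M=\nabla^2W-2i\varepsilon\omega\Xi+\omega^2+O(\varepsilon^2|\omega|+\varepsilon|\omega|^2+|\nabla N|^2).\tag{7}$$

*(c) If $\nabla^2W$ is negative definite on $\mathbf 1^\perp$ at a critical point, the state is stable.*

*Proof.* (a) The transposition rule comes from $(a,b,\omega)\to(\bar b,\bar a,-\omega)$. Eliminating the sites off $S$ gives, up to $O(\varepsilon^2)$,
$$\sum_j\left(4\omega|u_j|^2\operatorname{Re}\bar p_jq_j-4|u_j|^4|p_j|^2\right)+\varepsilon\left[p^\dagger Dp+q^\dagger Dq-4\operatorname{Re}(ip^\dagger\Xi q)\right],$$
where $D=-\nabla^2\sum_j c_j$. Thus $p=\omega q/2+O(\varepsilon)$, and the expansions follow.

Next, assign independent couplings $\varepsilon_1,\dots,\varepsilon_m$ to the first $m$ layers of vertical bonds below $S$. The matrix $M$ is even in each of them, as one sees by reversing the sign of the field beneath that layer. Also, $M-M|_{\varepsilon_m=0}$ vanishes if any one of them does. This difference is therefore divisible by $\prod_k\varepsilon_k^2$. The Schwarz lemma again gives uniformity.

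(b) The linearization is self-adjoint with respect to $\|a\|^2-\|b\|^2$. At $\varepsilon=0$ its spectrum lies in $\omega\in\{0,\pm1\}$. The form stays uniformly definite on the spectral subspaces near $\omega=\pm1$, so $\omega$ is real there. The remaining eigenvalues are the zeros of $\det M$, of which there are $2|S|$ by Rouché's theorem.

The form $Q_0$ is the second variation of $F$, so $M(0)=\nabla^2W$. At $\omega=0$ the elimination extends $q=\mathbf 1$ to $(u,-\bar u)$. For real $\varphi$ it extends $q=i\varphi$ to $(\delta U,\overline{\delta U})$, where $\delta U=\varphi\cdot\nabla U$. Hence $\mathbf 1^TM'(0)\,i\varphi=\varphi\cdot\nabla N$. The diagonal entry of $M$ along $\mathbf 1$ is thus $\omega^2(1+O(\varepsilon))$, and the rest of that row and column is $\omega\,O(|\nabla N|+\varepsilon|\omega|)$. Eliminating this direction gives Eq. (7).

(c) The matrix $M(0)$ has $|S|-1$ negative eigenvalues, while $M(\frac12)>0$. So $\det M$ has at least $|S|-1$ zeros in $(0,\frac12)$, counted with multiplicity. Together with their negatives and the double zero, these are all the zeros. ∎

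## III. The bifurcation analysis

### A. Existence of vortices normal to the surface

Let $S$ be the unit square with sites $1,2,3,4$ at $(0,0),(1,0),(1,1),(0,1)$, and write
$$\theta=\left(x,\ \tfrac\pi2+z+y,\ \pi-x,\ \tfrac{3\pi}2+z-y\right).\tag{8}$$
The vortex seed of Refs. [5,6] is $x=y=z=0$. One finds
$$c_{1,3}=\mp2\sin y\cos(z\mp x),\qquad c_{2,4}=\pm2\sin x\cos(z\pm y).$$
No outside site has two neighbors in $S$, so $\|h\|$ is constant and
$$W=\text{const}+8\varepsilon\sin x\sin y\sin z+\tfrac12\varepsilon^2\sum_j c_j^2+O(\varepsilon^3).\tag{9}$$
Near the origin, the second-order term begins with $4\varepsilon^2(x^2+y^2)$.

The half-turn of the square, and its diagonal reflections combined with conjugation, show that $W_\infty$ is unchanged when any two of $x,y,z$ change sign. The surface preserves the mirror symmetry
$$T:(x,y,z)\mapsto(-y,-x,z),$$
which is the reflection $1\leftrightarrow2$, $3\leftrightarrow4$ combined with conjugation.

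Two small terms compete along the line $x=y=0$. The first comes from Lemma 1:
$$W_m-W_\infty=\text{const}-\varepsilon^{2m+1}\big[2(2m-1)\sin(z+y-x)+c_1+c_2\big]+O(\varepsilon^{2m+2}).\tag{10}$$
The bracket has linear part $2(2m-1)z+4(m-1)(y-x)$. The second is present in the bulk:
$$W_\infty(0,0,z)=\text{const}-16\varepsilon^6\sin^2z+O(\varepsilon^7).\tag{11}$$

To derive Eq. (11), first omit the quartic terms of $F$ off $S$. The vectors $(e_1,e_2,-e_1,-e_2)$ lie in a single eigenspace of $(1-\varepsilon A)^{-1}$ compressed to $S$. The stationary point is therefore $v=e_1v'+e_2v''$, with $v',v''$ real and independent of $z$, and its action is constant.

Restoring the omitted terms adds $-\frac12\sum|v_n|^4-\sum|v_n|^6+O(\varepsilon^7)$, summed off $S$. The second sum is constant to this accuracy. In the first, $|v|^2=v'^2+v''^2-2v'v''\sin z$, and the part odd in $z$ cancels by symmetry. Finally, $(v'v'')^2=\varepsilon^6+O(\varepsilon^7)$ at the eight neighbors of $S$ in its own plane, and all other sites contribute $O(\varepsilon^8)$. This proves Eq. (11).

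**Theorem 1.** *At every depth, the states seeded on the normal square are the eight real states, the following vortices, and the complex conjugates of these vortices.*

*(i) For $m=1,2$ there are exactly two vortices. They are exchanged by $T$ and satisfy, with the same sign in $x$ and $y$,*
$$x,y=\pm\tfrac12\sqrt{2m-1}\,\varepsilon^m+O(\varepsilon^{m+1}),\qquad z=-\varepsilon+O(\varepsilon^2).\tag{12}$$

*(ii) For $m\ge3$ there is exactly one vortex. It is invariant under $T$, and for fixed $m$*
$$x=-y=O(\varepsilon^{2m-1}),\qquad z=-\tfrac{2m-1}{16}\,\varepsilon^{2m-5}\,[1+O(\varepsilon)].\tag{13}$$

*Each branch is analytic in $\varepsilon$ and tends to the vortex seed as $\varepsilon\to0$.*

*Proof. Step 1: states away from the seed.* As $\varepsilon\to0$, critical points accumulate at those of $\sin x\sin y\sin z$. The points where all three sines vanish are the vortex seed and its conjugate. There are three other cases.

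- All cosines vanish. These points are nondegenerate.
- $\sin y=\sin z=0\ne\sin x$, or the same with $x\leftrightarrow y$. Eliminating the nondegenerate pair $(y,z)$ leaves $\text{const}+4\varepsilon^2\sin^2x+O(\varepsilon^3)$. This selects the nondegenerate points $\cos x=0$.
- $\sin x=\sin y=0\ne\sin z$, where we may take $x=y=0$. The bulk gradient in $(x,y)$ vanishes on this line. Eliminating $(x,y)$ therefore changes $W_m(0,0,z)$ by $O(\varepsilon^{4k+1})$, where $k=\min(m,3)$. By Eqs. (10) and (11), the leading nonconstant term is a multiple of $\sin z$ for $m\le2$ and of $\sin^2z$ for $m\ge3$. This selects the nondegenerate points $\cos z=0$.

In each case the critical point is locally unique and the limiting phases agree modulo $\pi$. Such phases are exactly critical, because $W(-\theta)=W(\theta)$. These cases therefore give only the eight real states.

*Step 2: bounds near the seed.* Let $\rho=\max(|x|,|y|)$, and suppose $\rho=|x|$, the other case being identical. Write $o$ for any quantity that tends to zero with $(x,y,z,\varepsilon)$. Each Taylor monomial of $W_\infty$ has all exponents even or all odd. The critical point equations therefore read
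$$\begin{aligned}
8\varepsilon yz(1+o)+8\varepsilon^2x(1+o)&=O(\varepsilon^{2m+1}),\\
8\varepsilon xz(1+o)+8\varepsilon^2y(1+o)&=O(\varepsilon^{2m+1}),\\
8\varepsilon xy(1+o)-32\varepsilon^6z(1+o)+O(\varepsilon^2z\rho^2)&=2(2m-1)\varepsilon^{2m+1}(1+o).
\end{aligned}\tag{14}$$
For $m\ge5$ the right-hand sides are also uniformly $O(\varepsilon^{10})$.

Let $m\le2$. The third equation gives $\rho\gtrsim\varepsilon^m$, and the second then gives $z=O(\varepsilon)$. Multiplying the first by $x$ and using the third, we get $\varepsilon\rho^2\lesssim\varepsilon^{2m+1}+\varepsilon^{2m}\rho$. Hence $\rho=O(\varepsilon^m)$.

Let $m\ge3$. Multiply the first equation by $x$ and the third by $z$, and eliminate $xyz$:
$$8\varepsilon^2\rho^2+32\varepsilon^6z^2\le10\varepsilon^7|z|(1+o)+O(\varepsilon^7\rho).$$
Hence $|z|\le\varepsilon/2$ and $\rho=O(\varepsilon^3)$.

*Step 3: rescaling.* Put $(x,y,z)=(\varepsilon^kX,\varepsilon^kY,\varepsilon Z)$. By Step 2, all remaining critical points lie in a bounded set of the new variables. There $W=\text{const}+\varepsilon^{2k+2}[\Phi+O(\varepsilon)]$, with analytic remainder and
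$$\Phi=8XYZ+4(X^2+Y^2)-\begin{cases}2(2m-1)Z,&m=1,2,\\ 10Z+16Z^2,&m=3,\\ 16Z^2,&m\ge4.\end{cases}$$

For $m\le2$, the condition $\nabla\Phi=0$ means $XY=(2m-1)/4$, $X=-YZ$ and $Y=-XZ$. The only solutions are $Z=-1$, $X=Y=\pm\frac12\sqrt{2m-1}$. Their Hessian determinant is $-2048X^2\ne0$.

For $m\ge3$, the only critical point with $|Z|\le\frac12$ has $X=Y=0$, with $Z=-5/16$ for $m=3$ and $Z=0$ otherwise. It is also nondegenerate.

The implicit function theorem now gives the stated numbers of analytic branches. For $m\ge3$, uniqueness implies invariance under $T$, and Eqs. (14) give Eq. (13). For $m\ge5$ they also give the uniform bounds $\rho=O(\varepsilon^8)$ and $z=O(\varepsilon^4)$. ∎

Equation (12) can be checked directly. Take $d=3$, $m=1$ and the upper sign. To the relevant order, the intensities are $1-(2,4,5,3)\varepsilon^2$. On the bonds $12,23,34,41$, the phase steps are $\frac\pi2+(-1,0,-1,2)\varepsilon$. The effective couplings, including three-step paths outside $S$, are $\varepsilon+(2,3,3,3)\varepsilon^3$. All four currents then equal $\varepsilon-\frac32\varepsilon^3$, as stationarity requires.

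The proof also locates the gap in the nonexistence argument of Ref. [6]. At the seed, the surface does exert a force of order $\varepsilon^3$ in the degenerate direction $z$, and no term linear in the phase shifts balances it. The nonlinear term $8\varepsilon xy$ does balance it, provided $xy>0$. This is impossible in the symmetric subspace $x=-y$, which may explain why numerical continuation from the symmetric seed failed.

### B. Vortices in a lattice of arbitrary shape

Existence does not depend on the surface being flat. The next result covers edges, corners, vacancies and finite grids.

**Theorem 2.** *Let $\Gamma$ be any subset of $\mathbb Z^d$ containing the unit square $S$. Then Eq. (2) has a solution within distance $C_d\,\varepsilon$ of the vortex seed, where $C_d$ depends only on $d$.*

*Proof.* Put $(\xi,\eta,\zeta)=(x+y,\,y-x,\,z)/\varepsilon$, and consider the box $|\xi|,|\eta|\le B$, $|\zeta|\le2$. Equation (9) holds for every $\Gamma$, so the gradient of $\varepsilon^{-4}W$ is
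$$V=\big(4(1+\zeta)\xi+R_1,\ \ 4(1-\zeta)\eta+R_2,\ \ 2(\xi^2-\eta^2)+R_3\big).$$
For small $\varepsilon$ we have $\nabla R_i=O(\varepsilon)$ and $|R_i|\le K$, where $K$ depends only on $d$. Choose $B$ large in terms of $K$, and then $\varepsilon$ small.

Suppose that $V$ has no zero in the closed box, so that its Brouwer degree is zero. On each face $\zeta=\pm2$, the pair $(V_1,V_2)$ has exactly one zero, by contraction. Let $\sigma_\pm$ be the sign of $V_3$ there. Let $\gamma(\zeta)$ be the affine function with $\gamma(\pm2)=\sigma_\pm B$. First deform $R_3$ linearly into $\gamma$, and then deform $R_1,R_2$ linearly to zero.

No zero appears on the boundary during either deformation. To see this, consider a boundary point where the first two components vanish.

- If $|\xi|=B$, then $|1+\zeta|\le K/(4B)$, so $|\eta|\le K$. The third component is at least $2B^2-2K^2-K-B>0$.
- If $|\eta|=B$, the third component is negative for the same reason.
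- If $\zeta=\pm2$, then $|\xi|,|\eta|\le K$, so $2(\xi^2-\eta^2)+\gamma$ has sign $\sigma_\pm$. During the first deformation the original $V_3$ has that sign too.

The final field is
$$\big(4(1+\zeta)\xi,\ \ 4(1-\zeta)\eta,\ \ 2(\xi^2-\eta^2)+\gamma(\zeta)\big).$$
If $\sigma_-=-1$, it has two zeros with $\zeta=-1$, $\eta=0$. If $\sigma_+=1$, it has two zeros with $\zeta=1$, $\xi=0$. All of these have negative Jacobian. The only other zero is the origin, which occurs when $\sigma_+\ne\sigma_-$ and has index $\sigma_+$.

For $(\sigma_-,\sigma_+)=(+,+),(-,-),(-,+),(+,-)$, the degree is therefore $-2,-2,-3,-1$. It is never zero, which is a contradiction. ∎

### C. Existence and stability of crosses and horseshoes

The vortex cross has phases $0,\frac\pi2,\pi,\frac{3\pi}2$ at $(0,0),(1,1),(0,2),(-1,1)$. Its stability in the two-dimensional bulk was proved in Ref. [9].

**Theorem 3.** *The normal vortex cross exists and is stable at every depth, including $m=1$.*

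*Proof.* All excited sites lie on one sublattice, so $W$ is even in $\varepsilon$. In the coordinates (8), continuing Eq. (3) gives
$$W=\text{const}+\varepsilon^2(16\sin x\sin y\sin z+2\cos2x+2\cos2y)+\varepsilon^4W^{(4)}+O(\varepsilon^6),$$
$$W^{(4)}=\tfrac12\sum_{j\in S}\big[\operatorname{Re}\bar e_j(Ah)_j\big]^2-\|A_oh\|^2-\tfrac12\sum_n|h_n|^4 .$$
On $x=y=0$ we have $(Ah)_j=(\deg j-1)e_j$, so the first term of $W^{(4)}$ is constant. The second is affine in $\sin z$. It is constant because the reflection $n_1\to-n_1$ sends $z$ to $z+\pi$. The third is $\text{const}-8\sin^2z$, since $|h|^2=2\pm2\sin z$ at the four corner sites, with each sign occurring twice.

Near the origin, $W$ has a nondegenerate maximum in $(x,y)$ at $x,y=O(\varepsilon^2)$. Its value is $\text{const}-8\varepsilon^4\sin^2z+O(\varepsilon^6)$, which has a nondegenerate maximum near $z=0$. Lemma 2(c) applies. ∎

The horseshoe of Refs. [5,6] is the real state with signs $+,-,+$ at the sites $1=(-1,0)$, $2=(0,1)$ and $3=(1,0)$.

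**Theorem 4.** *The horseshoe has two nonzero pairs of small eigenvalues. Up to factors $1+O(\varepsilon)$, one has $\lambda^2=-12\varepsilon^2$, and the other has*
$$\lambda^2=\begin{cases}-10\,\varepsilon^4,&m=1,\\[2pt] \left[120(d-2)-\frac{41}2\right]\varepsilon^6,&m=2,\\[2pt] \left[120(d-2)+\frac{43}2\right]\varepsilon^6,&3\le m\le\infty.\end{cases}\tag{15}$$
*The horseshoe is stable if and only if $m=1$, or $m=d=2$.*

The first pair is known [5,6]. The second was previously described only as $O(\varepsilon^2)$, with its type determined numerically.

*Proof.* At a real state $\nabla N=0$. Mirror symmetry makes $\widetilde M$ diagonal in the directions $(1,-2,1)$ and $(1,0,-1)$. Each $\lambda^2$ is therefore real and equals the corresponding Hessian eigenvalue times $1+O(\varepsilon)$. Equation (3) gives $-12\varepsilon^2$ in the first direction.

In the second direction the Hessian eigenvalue is $2u_1^2\kappa$, where $\kappa$ is defined by
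$$Lw=\kappa(\delta_1-\delta_3),\qquad w|_S=(1,0,-1).$$
Put $G=(1-\varepsilon A)^{-1}$, $\chi=-u_2/u_1$ and $v=u/u_1-w$, so that $v|_S=(0,-\chi,2)$. Evaluating $v=G(u^2v)-\kappa G(\delta_1-\delta_3)$ at site 1 gives
$$(G_{11}-G_{13})\kappa=u_1^2(2G_{13}-\chi^3G_{12})+\sum_{n\notin S}G_{1n}u_n^2v_n.\tag{16}$$

*The bulk.* Let $\nu=2(d-2)$ be the number of neighbors of a site outside the plane of $S$. Each series below has an error two orders beyond its last term. There are $\binom{n}{(n+j+k)/2}\binom{n}{(n+j-k)/2}$ planar $n$-step walks with displacement $(j,k)$. Inserting the transverse steps gives
$$G_{13}=\varepsilon^2+(16+6\nu)\varepsilon^4,\qquad G_{12}=2\varepsilon^2+(24+12\nu)\varepsilon^4,$$
$$2G_{13}-G_{12}=8\varepsilon^4+(150+120\nu)\varepsilon^6 .$$
From $u=Gu^3$ we obtain $u_1^2=1-(3+\nu)\varepsilon^2$, $u_2^2=1-\nu\varepsilon^2$ and
$$\chi^2-1=u_2^2\left[G_{11}-G_{22}+G_{13}+(2\chi^{-3}-\chi^3)G_{12}+3\varepsilon^4\right]+O(\varepsilon^6).\tag{17}$$
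The term $3\varepsilon^4$ comes from the sites off $S$. It follows that
$$\chi^2=1+3\varepsilon^2+(16+15\nu)\varepsilon^4,\qquad \chi^3=1+\tfrac92\varepsilon^2+\left(\tfrac{219}8+\tfrac{45}2\nu\right)\varepsilon^4 .$$
The first term on the right of Eq. (16) is therefore $-\varepsilon^4+(22\nu-\frac{39}4)\varepsilon^6$.

In the sum, only sites with $h_n\neq0$ contribute through sixth order. All of them have $h_n=\pm1$.

- At the center $n=(0,0)$, we have $w_n=0$ and $G_{1n}=\varepsilon+(9+3\nu)\varepsilon^3$. Also $u_n=\varepsilon(2u_1+u_2)+(3+2\nu)\varepsilon^3+u_n^3=\varepsilon+(1+\frac32\nu)\varepsilon^3$. The contribution is $\varepsilon^4+(\frac{27}2+8\nu)\varepsilon^6$.
- At $(-1,-1)$, $(-2,0)$ and the transverse neighbors of site 1, we have $G_{1n}=\varepsilon$ and $v_n/\varepsilon^3=3,-1,0$. These contribute $2\varepsilon^6$.
- At $(0,2)$, $(2,0)$ and $(1,-1)$, the pairs $(G_{1n}/\varepsilon^3,\,v_n/\varepsilon)$ are $(3,-1)$, $(1,2)$ and $(3,2)$. These contribute $5\varepsilon^6$.
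- At the transverse neighbors of sites 2 and 3, the same pairs are $(6,-1)$ and $(3,2)$. These contributions cancel.

The fourth-order terms cancel, leaving $\kappa=(30\nu+\frac{43}4)\varepsilon^6+O(\varepsilon^8)$.

*The surface.* By the method of images [13], the half-space $G$ is the bulk $G$ minus its reflection in the layer $n_d=-m$. To leading order,
$$\delta G_{11}=-\varepsilon^{2m},\qquad \delta G_{12}=-(2m+2)\varepsilon^{2m+2},\qquad \delta G_{13}=-\tbinom{2m+2}{2}\varepsilon^{2m+2}.$$
In Eq. (17), only $\delta G_{11}$ contributes at order $\varepsilon^{2m}$, so $\delta\chi^3=-\frac32\varepsilon^{2m}$. The sum in Eq. (16) is unchanged through fourth order for $m=1$, and through sixth order for $m\ge2$.

Thus $\kappa$ changes by $(-12+4+3)\varepsilon^4=-5\varepsilon^4$ for $m=1$. It changes by $(-30+6+3)\varepsilon^6=-21\varepsilon^6$ for $m=2$, and by $O(\varepsilon^8)$ uniformly for $m\ge3$. Doubling gives Eq. (15). ∎

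## IV. Linearized dynamics

We now return to the vortices of Theorem 1. In the two-dimensional bulk, the leading eigenvalues are known to be $\pm2i\varepsilon$ (double) and $\pm i\sqrt{32}\,\varepsilon^3$ [5,8]. Because $\nabla^2W$ is indefinite, Lemma 2(c) does not apply, and we must determine how the double eigenvalue splits.

**Theorem 5.** *The normal vortices are oscillatorily unstable for $m=1,2$ and stable for all $m\ge3$.*

- *For $m=1$, $\lambda^2=4\varepsilon^2\beta+O(\varepsilon^3)$, where $\beta^3+2\beta^2-\beta+2=0$.*
- *For $m=2$, there is a quartet $\lambda=12^{1/4}(\pm1\pm i)\,\varepsilon^{3/2}+O(\varepsilon^2)$.*
- *For $m\ge3$, there is a slow pair $\pm i\sqrt{32}\,\varepsilon^3+O(\varepsilon^4)$.*
- *For $m=3$, the other two pairs are $\pm\frac i2\sqrt{11}\,\varepsilon$ and $\pm\frac i2\sqrt{21}\,\varepsilon$, up to $O(\varepsilon^2)$.*
- *For $m\ge4$, the other two pairs are $\pm i\omega_+$ and $\pm i\omega_-$, where*
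$$\omega_\pm=2\varepsilon+\Big(2\pm\sqrt{88+\tfrac{49}{256}\delta_{m,4}}\Big)\varepsilon^3+O(\varepsilon^4).\tag{18}$$

*For $d\ge3$, the vortex parallel to the surface is stable at every depth.*

We first treat the case of full square symmetry.

**Lemma 3.** *Let $S$ be a unit square in the bulk or parallel to the surface, with $x=y=z=0$. Put $f_j=(-i)^{j-1}/2$ and $\omega=2\varepsilon+\tau$, with $\tau=O(\varepsilon^3)$. Then*
$$f^\dagger M(\omega)f=(\tau-2\varepsilon^3)^2-88\varepsilon^6+O(\varepsilon^7).\tag{19}$$

*Proof.* By symmetry these phases are critical, $u_j=r\,i^{j-1}$, and the Fourier sectors decouple. Put $g_k=(i^{k(j-1)}/2)_{j=1}^4$. On $S$, the vectors $g_0,g_1,g_2$ have adjacency eigenvalues $\Omega=2,0,-2$.

In the sector of $f$, we have $a|_S=r(p+q)g_0$ and $b|_S=r(p-q)g_2$, with scalar $p,q$. Eliminating the outside field leaves a $2\times2$ form. Denote its entries, divided by $r^2$, by $Q_{pp},Q_{pq},Q_{qq}$. Then
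$$f^\dagger Mf=r^2\left(Q_{qq}-|Q_{pq}|^2/Q_{pp}\right),\qquad Q_{pp}=-4+O(\varepsilon).$$

The entry $Q_{qq}$ is the stationary value of $Q_\omega$ with data $(g_0,-g_2)$ on $S$. From it we subtract the stationary value of $Q_0$ with data $(g_1,-\bar g_1)$. The latter is zero, since these data belong to the phase mode. The terms containing $u$ on $S$ cancel exactly in this difference.

*Terms not containing $u$.* For data $g$, let $h$ now denote $Ag$ off $S$. The stationary value of $\langle a,[1+\tau-\varepsilon(A-\Omega)]a\rangle$ is
$$\frac1{\langle g,[1+\tau-\varepsilon(A-\Omega)]^{-1}g\rangle}=1+\tau-\sum_{k\ge2}\frac{B_k\varepsilon^k}{(1+\tau)^{k-1}},$$
where $B_k=\langle h,(A_o-\Omega)^{k-2}h\rangle$. For the $b$ component, replace $\tau$ by $-\tau$. In terms of the moments $\mu_k=\langle g,(A-\Omega)^kg\rangle$,
$$B_2=\mu_2,\quad B_3=\mu_3,\quad B_4=\mu_4-\mu_2^2,\quad B_6=\mu_6-2\mu_2\mu_4-\mu_3^2+\mu_2^3 .$$

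The lattice is a Cartesian product, so spectral distributions of $A$ in product vectors are convolutions. Let $\alpha_1,\alpha_2$ be independent, each distributed as the one-dimensional adjacency operator in the even two-site vector. Their first three moments are $1,2,3$, so their third cumulant is $-1$. The transverse directions contribute an independent symmetric variable $\alpha_\perp$.

The distribution of $A-\Omega$ is that of $\pm(\alpha_1+\alpha_2-2+\alpha_\perp)$ for $g_0$ and $g_2$, respectively. For $g_1$ it is that of $\alpha_1-\alpha_2+\alpha_\perp$. All three have the same even cumulants, while $\mu_3=-2,2,0$ for $g_0,g_2,g_1$.

Now $\mu_6$ equals $10\mu_3^2$ plus a polynomial in the even cumulants. So $B_2$ and $B_4$ agree in all three cases, and $B_6$ is larger by $36$ for $g_0,g_2$ than for $g_1$. The odd coefficients are opposite for $g_0$ and $g_2$, and vanish for $g_1$. These terms therefore contribute $-72\varepsilon^6-8\varepsilon^3\tau+O(\varepsilon^7)$ to $Q_{qq}$. They also give $Q_{pq}=2(\tau+2\varepsilon^3)+O(\varepsilon^4)$, since the other terms affect $Q_{pq}$ only at fourth order.

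*Terms containing $u$ off $S$.* We treat these as a perturbation about the linear extensions
$$\varepsilon h+\varepsilon^2h'+\varepsilon^3h''+O(\varepsilon^4),\qquad h'=(A_o-\Omega)h,\quad h''=(A_o-\Omega)h'.$$
Only neighbors of $S$ matter through sixth order. At transverse neighbors, $h'=0$. At the eight coplanar neighbors, $h'/h=-1,\,1,\,\pm i$ for $g_0,g_2,g_1$.

Consequently $|a|^2+|b|^2$ agrees pointwise for the two sets of data through third order. Its fourth-order sums also agree, because $\langle h,h''\rangle=B_4$. The term $-\sum|u|^2(|a|^2+|b|^2)$ thus drops out of the difference.

For the data $(g_0,-g_2)$, each coplanar neighbor has
$$|\bar ua+ub|^2=\tfrac14\varepsilon^4\big|(1\mp i\varepsilon)(1-\varepsilon)-(1\pm i\varepsilon)(1+\varepsilon)\big|^2+O(\varepsilon^7)=2\varepsilon^6+O(\varepsilon^7).$$
This quantity is $O(\varepsilon^8)$ at transverse neighbors and for the phase mode. It contributes $-16\varepsilon^6$ to $Q_{qq}$. Finally, the second-order correction is $-2\varepsilon^6\|h\|^2+O(\varepsilon^7)$ for both sets of data, and it cancels.

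Altogether $f^\dagger Mf=(\tau+2\varepsilon^3)^2-8\varepsilon^3\tau-88\varepsilon^6+O(\varepsilon^7)$, which is Eq. (19). ∎

*Proof of Theorem 5.* The determinants of $M$ and $\widetilde M$ are real for real $\omega$. Hence a simple real zero of a rescaled limit continues to an exactly real zero.

The coordinates $(x+y,\,y-x,\,z)$ are orthonormal on $\mathbf 1^\perp$. On all branches, $y-x$ and $\nabla N$ are $O(\varepsilon^2)$. For $\lambda=O(\varepsilon)$, Eqs. (7) and (9) give
$$-\widetilde M=\begin{pmatrix}\lambda^2-4\varepsilon(\varepsilon+z)&4\varepsilon\lambda&-4\varepsilon(x+y)\\ -4\varepsilon\lambda&\lambda^2-4\varepsilon(\varepsilon-z)&0\\ -4\varepsilon(x+y)&0&\lambda^2\end{pmatrix}+O(\varepsilon^3).\tag{20}$$
Write $W_{jk}$ for the Hessian entries in these coordinates.

*Depth 1.* By Eq. (12), the leading determinant is $\lambda^4(\lambda^2+8\varepsilon^2)-16\varepsilon^4(\lambda^2-8\varepsilon^2)$. This gives the stated cubic. Its discriminant is $-236$, so it has two nonreal roots, which produce an unstable quartet.

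*Depth 2.* Step 3 of Theorem 1 gives
$$W_{22}=8\varepsilon^2+O(\varepsilon^3),\quad W_{13}=\pm4\sqrt3\,\varepsilon^3+O(\varepsilon^4),\quad W_{12},W_{23}=O(\varepsilon^3),\quad W_{33}=O(\varepsilon^5).$$
By the symmetry $T$, $W$ is an analytic function of $\sigma=(x+y)^2$. Since $\sigma\ne0$, criticality gives $\partial_\sigma W=0$. Hence $W_{11}=4\sigma\,\partial_\sigma^2W=O(\varepsilon^5)$.

Put $\lambda=\varepsilon^{3/2}\ell$ in Eq. (7), and divide the rows and the columns by $(\varepsilon^{3/2},\varepsilon,\varepsilon^{3/2})$. The determinant of $-\widetilde M$ becomes $8(\ell^4+48)+O(\varepsilon^{1/2})$, which gives the quartet.

*The slow pair for $m\ge3$.* Here $x,y=O(\varepsilon^5)$. The parity of $W_\infty$ and Eqs. (10) and (11) show that $\nabla N$, $W_{13}$ and $W_{23}$ are $O(\varepsilon^6)$. For $\omega=O(\varepsilon^3)$, evenness of the diagonal entries gives $\widetilde M_{33}=\omega^2-32\varepsilon^6+O(\varepsilon^7)$. The rest of that row and column is $O(\varepsilon^5)$, and the upper $2\times2$ block has inverse $O(\varepsilon^{-2})$. Eliminating this block changes $\widetilde M_{33}$ by only $O(\varepsilon^8)$, which proves the claim.

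*The fast pairs for $m=3$.* The upper block of Eq. (20) has determinant $(\lambda^2+4\varepsilon^2)^2-16\varepsilon^2z^2$. With $z=-5\varepsilon/16$, its roots are the simple values $\lambda^2=-11\varepsilon^2/4$ and $-21\varepsilon^2/4$.

*The fast pairs for $m\ge4$.* Now $x,y=O(\varepsilon^7)$ and $z=O(\varepsilon^3)$. By Lemma 2(a), $M$ equals the bulk matrix at $(0,0,z)$ up to $O(\varepsilon^8)$. The half-turn splits that matrix into an even and an odd block. At $\omega=2\varepsilon+\tau$ with $\tau=O(\varepsilon^3)$, the even block is $4\varepsilon^2+O(\varepsilon^3)$ and is invertible.

In the odd block use the basis $f,\bar f$. A quarter-turn reverses $z$, so the diagonal entries are even in $z$ and the off-diagonal entries are odd. The $f$ entry is therefore still given by Eq. (19), while the $\bar f$ entry is $16\varepsilon^2+O(\varepsilon^3)$. By Lemma 2(a) and Eq. (9), the product of the off-diagonal entries is $16\varepsilon^2z^2[1+O(\varepsilon)]$. The eigenvalue equation becomes
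$$(\tau-2\varepsilon^3)^2=88\varepsilon^6+z^2+O(\varepsilon^7).$$
It has two simple real roots. Inserting $z=-7\varepsilon^3/16+O(\varepsilon^4)$ for $m=4$, and $z=O(\varepsilon^4)$ for $m\ge5$, gives Eq. (18).

For every $m\ge3$ we have now located all six nonzero small eigenvalues on the imaginary axis. Lemma 2(b) gives stability.

*The parallel vortex.* Here $M$ is diagonal in the Fourier basis, and the derivation of Eq. (11) applies unchanged. That equation and Lemma 3 again give three imaginary pairs. ∎

## V. Conclusions

We have incorporated the surface into the Lyapunov–Schmidt reduction for an arbitrary finite configuration, through Eq. (4). For structures normal to the surface, the outcome near the AC limit is as follows.

| Structure | First layer | Second layer | Third layer and deeper |
|---|---|---|---|
| Vortex on the unit square | two, asymmetric, unstable | two, asymmetric, unstable | one, symmetric, stable |
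| Vortex cross | stable | stable | stable |
| Horseshoe, $d=2$ | stable | stable | unstable |
| Horseshoe, $d\ge3$ | stable | unstable | unstable |

The vortex changes character where the surface force, of order $\varepsilon^{2m+1}$, falls below the bulk term of order $\varepsilon^6$. This accounts for the two-site distance observed in Ref. [5]. That distance is a threshold for symmetry and stability, while existence holds on every lattice that contains the square.

The results concern small coupling and spectral stability. We have not estimated $\varepsilon_0$ or derived the finite-coupling thresholds computed in Ref. [6]. The continuation of the asymmetric vortices to larger coupling, and their nonlinear evolution, remain open.
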